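\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\aplim}{ap\,lim}

\title{A Wiener criterion for the Hopf lemma for the $p$-Laplacian with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

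\begin{abstract}
We give a necessary and sufficient condition for the Hopf lemma to hold at a boundary point for the equation $-\Delta_p u+Vu^{p-1}=f$. Here $1<p<\infty$, the potential $V\ge0$ is only locally summable, and the equation is set in an arbitrary subdomain of a smooth domain $\Omega$. For a bounded nontrivial datum $f\ge0$, the solution has an approximate normal derivative at every $a\in\partial\Omega$, and this derivative is positive exactly when
\[
\sum_Q \frac{\operatorname{dist}(Q,\partial\Omega)^p}{\operatorname{dist}(Q,a)^N}\,\capa_V(Q)<\infty .
\]
The sum runs over the Whitney cubes of $\Omega$, and $\capa_V$ is a $p$-capacity that accounts for the potential and for the complement of the subdomain. It enters linearly for every $p$. The same series decides whether there is a solution with the singularity of the $p$-harmonic Poisson kernel at $a$. The equivalence found by Ponce and Wilmet for $p=2$ thus persists in the absence of duality. We also treat Lipschitz domains and estimate the decay of solutions when the series diverges.
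\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an exponent $1<p<\infty$ and a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, and write $d$ for the distance to $\partial\Omega$. Given an open set $D\subset\Omega$ and a nonnegative function $f\in L^\infty(D)$, $f\not\equiv0$, consider the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\begin{dcases}
\begin{aligned}
-\Delta_p u+Vu^{p-1}&=f&&\text{in $D$,}\\
u&=0&&\text{on $\partial D$.}
\end{aligned}
\end{dcases}
\end{equation}
If $D=\Omega$ and $V\ge0$ is bounded, then the inward normal derivative of $u$ is positive at every $a\in\partial\Omega$. This is the Hopf lemma, extended to $p\ne2$ by Tolksdorf \cite{Tolksdorf} and V\'azquez \cite{Vazquez}. It can be destroyed by letting $V$ blow up near $a$, or by removing from $\Omega$ a closed set that accumulates at $a$. Our purpose is to determine exactly how much of either can be tolerated. The only assumptions are that
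\[
\boxed{\text{$D\subset\Omega$ is nonempty, open and connected, and $0\le V\in L^1_{\mathrm{loc}}(D)$.}}
\]
The solution of \eqref{eq:dirichlet} is the minimizer of $\frac1p\int_D(|\nabla z|^p+V|z|^p)-\int_D fz$ on
\[
X=W^{1,p}_0(D)\cap L^p(D;V\dd x).
\]
It is nonnegative. Functions on $D$ are always extended by zero.

For $p=2$ and $D=\Omega$, Ponce and Wilmet \cite{PW} introduced a normal derivative that is defined at every $a\in\partial\Omega$. They proved that it is positive if and only if the equation $-\Delta v+Vv=0$ has a solution with boundary datum $\delta_a$. Their theorem reduces one question about the equation to another, and it remains to read the answer from $V$. Under the restriction $V\le C/d^2$ this had been done by Ancona \cite{Ancona} (see also the appendix of \cite{VY}), whose condition is
\begin{equation}\label{eq:ancona}
\int_\Omega\frac{d(x)^2}{|x-a|^N}V(x)\dd x<\infty .
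\end{equation}
As Orsina and Ponce point out in \cite{OP}, his argument depends on the Harnack inequality, which fails for locally summable potentials. For $p\neq2$ one also loses the Poisson formula and the duality on which \cite{OP,PW} are built.

Our answer is given in terms of capacity. Decompose $\Omega$ into closed Whitney cubes $Q$, with $4\operatorname{diam}Q\le\operatorname{dist}(Q,\partial\Omega)\le16\operatorname{diam}Q$. Let $x_Q$ be the center of $Q$, $\ell_Q$ its side, and $Q^*$ the open concentric cube of side $2\ell_Q$.

\begin{definition}
The capacity $\capa_V(Q)$ is the minimum of
\[
\int_{Q^*}|\nabla\varphi|^p\dd x+\int_{Q\cap D}V|1-\varphi|^p\dd x
\]
among all $\varphi\in W^{1,p}_0(Q^*)$ such that $\varphi=1$ $p$-quasi-everywhere on $Q\setminus D$. The \emph{Wiener series} at $a\in\partial\Omega$ is
\[
W(a)=\sum_Q\frac{d(x_Q)^p}{|x_Q-a|^N}\,\capa_V(Q).
\]
\end{definition}

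When $V=0$, $\capa_V(Q)$ is the usual $p$-capacity of $Q\setminus D$ in $Q^*$. Since $u$ may vanish on parts of the normal segment, the derivative has to be taken in an approximate sense. Recall that $\aplim_{x\to a}F(x)=\lambda$ means that $\{x\in\Omega:|F(x)-\lambda|>\varepsilon\}$ has Lebesgue density zero at $a$ for every $\varepsilon>0$.

\begin{theorem}\label{thm:hopf}
Let $u$ solve \eqref{eq:dirichlet} with $0\le f\in L^\infty(D)$, $f\not\equiv0$. At every $a\in\partial\Omega$ the limit
\[
\frac{\partial u}{\partial n}(a):=\aplim_{x\to a}\frac{u(x)}{d(x)}
\]
exists and is finite, and
\[
\frac{\partial u}{\partial n}(a)>0\quad\text{if and only if}\quad W(a)<\infty .
\]
\end{theorem}

In the Wiener criterion for the continuity of $p$-harmonic functions, due to Maz'ya \cite{Mazya} and to Kilpel\"ainen and Mal\'y \cite{KM}, the capacity is raised to the power $1/(p-1)$. In Theorem~\ref{thm:hopf} the power is $1$ for every $p$. A first consequence is the nonlinear form of \eqref{eq:ancona}.

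\begin{corollary}\label{cor:potential}
Let $D=\Omega$. If
\begin{equation}\label{eq:integral}
\int_\Omega\frac{d(x)^p}{|x-a|^N}V(x)\dd x<\infty,
\end{equation}
then $\partial u(a)/\partial n>0$. In particular, the Hopf lemma holds almost everywhere on $\partial\Omega$ when $d^{p-1}V\in L^1(\Omega)$. If $V\le C/d^p$, then $\partial u(a)/\partial n$ is a classical normal derivative and \eqref{eq:integral} is also necessary for its positivity.
\end{corollary}

Without a pointwise bound on $V$, condition \eqref{eq:integral} is not necessary. Indeed, $\capa_V(Q)\le C\ell_Q^{N-p}$ whatever $V$ is, so $V$ may be arbitrarily large on a sufficiently sparse sequence of cubes.

Take now $V=0$. Every bounded domain with an exterior ball at $a$ is contained in a smooth $\Omega$ with $a\in\partial\Omega$. Theorem~\ref{thm:hopf} therefore decides the Hopf lemma for the $p$-Laplacian at all such points. For $p=2$ this is the classical test for minimal thinness, which goes back to Lelong-Ferrand \cite{LF}, Beurling \cite{Beurling} and Dahlberg \cite{Dahlberg}; the formulation with Whitney cubes is due to Aikawa \cite{Aikawa}. For $p\ne2$ we know of no earlier characterization. A sufficient condition of $C^{1,\mathrm{Dini}}$ type was obtained by Mikayelyan and Shahgholian \cite{MS}; see also the survey \cite{AN}. For graphs the criterion turns out not to depend on $p$.

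\begin{corollary}\label{cor:graph}
Let $V=0$ and let $D$ be a bounded domain which coincides near $0$ with $\{x_N>\gamma(x')\}$, where $\gamma\ge0$ is Lipschitz and $\gamma(0)=0$. Then $u(te_N)/t$ converges as $t\downarrow0$, and the limit is positive if and only if
\[
\int_{\{|x'|<1\}}\frac{\gamma(x')}{|x'|^N}\dd x'<\infty .
\]
\end{corollary}

We next look for a substitute for the Dirac datum. Let $K$ be a positive $p$-harmonic function in $\Omega$ that vanishes continuously on $\partial\Omega\setminus\{a\}$. It exists and is unique up to a factor \cite{LN10}; for $p=2$ it is the Poisson kernel. By a \emph{singular solution} at $a$ we mean a function $v\ge0$ such that $\chi v\in X$ for every $\chi\in C^\infty(\R^N)$ vanishing near $a$, and $-\Delta_pv+Vv^{p-1}=0$ in the sense of distributions in $D$.

\begin{theorem}\label{thm:dirac}
For every $a\in\partial\Omega$, the following are equivalent:
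\begin{enumerate}[(i)]
\item $W(a)<\infty$;
\item there is a singular solution $v\not\equiv0$ at $a$ with $v\le K$;
\item there is a singular solution $v\le K$ at $a$ with $\aplim_{x\to a}v/K=1$.
\end{enumerate}
\end{theorem}

For $p=2$ and $D=\Omega$, the Riesz decomposition shows that (ii) amounts to solvability with datum $\delta_a$. The exceptional boundary set of \cite{PW} is thus $\{W=\infty\}$, and Theorems~\ref{thm:hopf} and~\ref{thm:dirac} together extend the equivalence of \cite{PW} to every $p$.

The criterion has a version in any bounded Lipschitz domain $\Omega$, where $d$ is no longer the right gauge. We replace it by the $p$-capacitary potential $h\in W^{1,p}_0(\Omega)$ of a fixed closed ball in $\Omega$. With $h_a(s)=\sup_{\Omega\cap B_s(a)}h$, let
\[
W_h(a,r)=\sum_{|x_Q-a|\ge r}\Big(\frac{h(x_Q)}{h_a(|x_Q-a|)}\Big)^p\frac{\capa_V(Q)}{|x_Q-a|^{N-p}},\qquad r\ge0.
\]
If $\Omega$ is smooth, then $h$ is comparable to $d$ and $W_h(a,0)$ to $W(a)$. We call \emph{supersolution} a nonnegative $\bar u\in W^{1,p}_{\mathrm{loc}}(D)$ such that $V\bar u^{p-1}\in L^1_{\mathrm{loc}}(D)$ and $-\Delta_p\bar u+V\bar u^{p-1}\ge0$ in the sense of distributions in $D$.

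\begin{theorem}\label{thm:lipschitz}
Let $\Omega$ be a bounded Lipschitz domain and $a\in\partial\Omega$. Let $u$ solve \eqref{eq:dirichlet}, where $0\le f\in L^\infty(D)$, $f\not\equiv0$, and $f=0$ near $a$.
\begin{enumerate}[(i)]
\item The quotient $u/h$ has a finite approximate limit at $a$, which is positive if and only if $W_h(a,0)<\infty$. In that case, for every supersolution $\bar u\not\equiv0$ there is $\lambda>0$ such that $\{\bar u<\lambda h\}$ has density zero at $a$.
\item There are constants $c,C>0$, independent of $D$, $V$ and $f$, and a constant $C_u>0$ such that, for small $r$,
\[
\esssup_{\Omega\cap B_r(a)}\frac uh\le C_u\,e^{-cW_h(a,r)} .
\]
If $W_h(a,r)-W_h(a,2r)\to0$ as $r\to0$, then the left-hand side is also at least $C_u^{-1}e^{-CW_h(a,r)}$.
\item If $\partial\Omega$ has a tangent plane at $a$, then Theorem~\ref{thm:dirac} holds with $W_h(a,0)$ in place of $W(a)$.
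\end{enumerate}
\end{theorem}

When $p=2$ and the boundary is flat, $u/x_N$ solves a Schr\"odinger equation in $\R^{N+2}$, and the criterion can be anticipated from the interior Wiener test of Dal Maso and Mosco \cite{DM}. No such reduction is available for $p\ne2$. We follow instead the supremum of $u/h$, or of $v/K$, from one scale to the next, in the spirit of \cite{Mazya,KM}. Its relative loss has to be estimated from both sides by the \emph{first} power of the capacity, whereas a direct use of uniform convexity gives at best the square root. Both linear estimates come from cutting a minimizer against a slightly smaller multiple of a $p$-harmonic function and using the homogeneity of the energy. This requires no regularity of $u$.

Section~\ref{sec:quotients} collects what we need about quotients of $p$-harmonic functions, and Section~\ref{sec:energy} relates the Wiener series to the energy. The two linear estimates are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, simultaneously for $h$ and $K$. The theorems follow in Sections~\ref{sec:hopf} and~\ref{sec:dirac}.

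\section{Quotients of $p$-harmonic functions near the boundary}\label{sec:quotients}

From now on $\Omega$ is a bounded Lipschitz domain and $a=0$. Near the origin, $\Omega=\{x_N>\Phi(x')\}$ with $\Phi$ Lipschitz on $\R^{N-1}$ and $\Phi(0)=0$. The function
\[
\rho(x)=|(x',x_N-\Phi(x'))|
\]
is Lipschitz and comparable to $|x|$. Choose $L\ge2$ such that $\sup_{Q^*}\rho<L\inf_{Q^*}\rho$ for every Whitney cube, and let $r_k=L^{-|k|}$. We treat two settings at once:
\begin{itemize}
\item the \emph{inward} setting, where $H=h$ and $U_k=\Omega\cap\{\rho<r_k\}$ for $k\ge k_0$;
\item the \emph{outward} setting, where $\partial\Omega$ has a tangent plane at $0$, $H=K$ and $U_k=\Omega\cap\{\rho>r_k\}$ for $k\le-k_0$.
\end{itemize}
The integer $k_0$ is large, and all indices are tacitly in these ranges. Constants $c,C>0$ do not depend on $D$, $V$ or the index, unless we say otherwise.

In both settings $U_{k+1}\subset U_k$, and the shell $S_k=U_k\setminus\overline{U_{k+1}}$ is a bi-Lipschitz image of a half-annulus. If $Q$ meets $U_k$, then $Q^*\subset U_{k-1}$. We fix Lipschitz functions $0\le\eta_k\le1$, equal to $1$ on $U_{k+1}$ and to $0$ on $\Omega\setminus U_k$, with $|\nabla\eta_k|\le C/r_k$. The main result of this section is

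\begin{proposition}\label{prop:osc}
There is $C_0>1$ such that, if $w$ is $p$-harmonic in $U_k$ and $0\le w\le\lambda H$, then
\begin{equation}\label{eq:harnack}
\lambda-\inf_{U_{k+1}}\frac wH\le C_0\Big(\lambda-\sup_{U_{k+1}}\frac wH\Big)
\end{equation}
and
\begin{equation}\label{eq:osc}
\osc_{U_{k+1}}\frac wH\le\Big(1-\frac1{C_0}\Big)\osc_{U_k}\frac wH .
\end{equation}
\end{proposition}

We rely on the following results of Lewis and Nystr\"om.

\begin{lemma}\label{lem:LN}
Let $\xi\in\partial\Omega$ be close to $0$ and let $r$ be small. Let $w_1,w_2$ be positive and $p$-harmonic in $\Omega\cap B_r(\xi)$, and vanish continuously on $\partial\Omega\cap B_r(\xi)$. Then, for all $x,y\in\Omega\cap B_{cr}(\xi)$,
\begin{enumerate}[(i)]
\item $w_1(x)\le C(|x-\xi|/r)^\alpha\, w_1(\xi+cre_N)$, for a fixed $\alpha>0$;
\item $w_1(x)/w_2(x)\le C\,w_1(y)/w_2(y)$;
\item $c\,w_1(x)/d(x)\le|\nabla w_1(x)|\le C\,w_1(x)/d(x)$;
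\item if $w_2\le w_1$ in $\Omega\cap B_r(\xi)$, then $\dfrac{w_1(x)-w_2(x)}{w_2(x)}\le C\,\dfrac{w_1(y)-w_2(y)}{w_2(y)}$.
\end{enumerate}
\end{lemma}

See \cite{LN07} for (i) and (ii), \cite{LN10} for (iii), and \cite[Section~2]{LN10b} for (iv). In a smooth domain these facts also follow from barriers, the $C^{1,\alpha}$ estimates of \cite{Lieberman} and the linear equation satisfied by $w_1-w_2$.

We shall use that
\begin{equation}\label{eq:gradient}
|\nabla H|\le C\frac Hd\ \text{ on $U_k$}\qquad\text{and}\qquad|\nabla H|\ge c\frac Hd\ \text{ on $S_k$.}
\end{equation}
The upper bound is the interior gradient estimate. For $H=h$ the lower bound is Lemma~\ref{lem:LN}(iii). For $H=K$ it is checked in Lemma~\ref{lem:martin}, and until then we take it as a hypothesis.

\begin{lemma}\label{lem:difference}
If $w$ is $p$-harmonic in $U_k\setminus\overline{U_{k+3}}$ and $0\le w\le H$, then
\[
\sup_{S_{k+1}}\Big(1-\frac wH\Big)\le C_0\inf_{S_{k+1}}\Big(1-\frac wH\Big).
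\]
\end{lemma}

\begin{proof}
We may assume that $w>0$. Cover $S_{k+1}$ by a bounded number of balls of radius comparable to $r_k$, each of which is either centered on $\partial\Omega$ or well inside $\Omega$. In a boundary ball, $q=(H-w)/w$ satisfies the Harnack inequality by Lemma~\ref{lem:LN}(iv), and so does $1-w/H=q/(1+q)$. In an interior ball, $|\nabla w|\le CH/r_k\le C|\nabla H|$ by \eqref{eq:gradient}. Thus $H-w$ solves a linear equation in divergence form whose coefficients are comparable to $(|\nabla H|+|\nabla w|)^{p-2}$, hence to a constant. Moser's Harnack inequality applies to it. We conclude by the connectedness of $S_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Let $\overline m_j$ and $\underline m_j$ be the supremum and infimum of $w/H$ on $U_j$. By the comparison principle, $\overline m_{k+1}$ and $\underline m_{k+1}$ can be computed on $S_{k+1}$. So \eqref{eq:harnack} is Lemma~\ref{lem:difference} for $w/\lambda$. Using it with $\lambda=\overline m_k$, we get
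\[
\overline m_{k+1}-\underline m_{k+1}=(\overline m_k-\underline m_{k+1})-(\overline m_k-\overline m_{k+1})\le\Big(1-\frac1{C_0}\Big)(\overline m_k-\underline m_{k+1}),
\]
which implies \eqref{eq:osc}.
\end{proof}

The next lemma belongs to the theory of the $p$-Martin boundary in \cite{LN10}. We include a proof for completeness.

\begin{lemma}\label{lem:martin}
In the outward setting, $|\nabla K|\ge cK/d$ near the origin.
\end{lemma}

\begin{proof}
Otherwise $d(x_j)|\nabla K(x_j)|/K(x_j)\to0$ along a sequence $x_j\to0$, and $d(x_j)\ge c|x_j|$ by Lemma~\ref{lem:LN}(iii). Consider the functions $K(|x_j|\,\cdot)/K(x_j)$. By Lemma~\ref{lem:LN}(i) and interior estimates, a subsequence converges to a positive $p$-harmonic function $K_\infty$ in a half-space. This limit vanishes on the boundary away from $0$ and has a critical point.

We have $\sup_{U_{k+1}}K\le(1-c)\sup_{U_k}K$. On the part of $S_{k+1}$ close to $\partial\Omega$ this follows from Lemma~\ref{lem:LN}(i), on the rest of $S_{k+1}$ from the Harnack inequality for $\sup_{U_k}K-K$, and then on $U_{k+1}$ from the maximum principle. Hence $K_\infty\to0$ at infinity.

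The half-space also carries a positive $p$-harmonic function $K_0$ which vanishes on the boundary away from $0$ and is homogeneous of negative degree \cite{PV}. Its radial derivative does not vanish, so it satisfies \eqref{eq:gradient} by homogeneity and Lemma~\ref{lem:LN}(iii). By Lemma~\ref{lem:LN}(ii), the quotient $K_\infty/K_0$ varies by a bounded factor on each hemisphere centered at $0$. By comparison, the same is true in the exterior of the hemisphere. The quotient is therefore bounded in the whole half-space. The proof of \eqref{eq:osc} applies with $H=K_0$ and $w=K_\infty$. Iterating it from $k=-\infty$, we find that $K_\infty/K_0$ is constant, which is impossible as $K_0$ has no critical point.
\end{proof}

We record some consequences for the energy
\[
E_k=\int_{U_k}|\nabla H|^p .
\]
The Caccioppoli inequality gives $\eta_kH\in W^{1,p}_0(U_k)$ and $E_{k+1}\le Cr_k^{-p}\int_{S_k}H^p$. By \eqref{eq:gradient}, Lemma~\ref{lem:LN}(i) and the Harnack inequality, $H|\nabla\eta_k|\le C|\nabla H|$ and
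\begin{equation}\label{eq:Ek}
E_k\approx E_{k+1}\approx\int_{S_k}|\nabla H|^p\approx r_k^{-p}\int_{S_k}H^p\approx r_k^{N-p}\sup_{S_k}H^p .
\end{equation}
In particular, $E_{k+1}\le\vartheta E_k$ for some $\vartheta<1$. The Poincar\'e inequality on $S_k$, for functions that vanish on $\partial\Omega$, shows that
\begin{equation}\label{eq:poincare}
\int_{U_k}|\nabla z|^p\ge c\lambda^pE_k\quad\text{if $z\in W^{1,p}(U_k)$ and $0\le\lambda H\le z\le H$.}
\end{equation}

\section{Energy and capacity}\label{sec:energy}

Following \cite{DM}, we merge $V$ and $D$ into a single Borel measure $\mu$ on $\Omega$. We set $\mu(B)=\int_{B\cap D}V\dd x$ if $B\setminus D$ has zero $p$-capacity, and $\mu(B)=\infty$ otherwise. Sobolev functions are taken quasicontinuous. Then $X=W^{1,p}_0(\Omega)\cap L^p(\mu)$ by \cite[Theorem~4.5]{HKM}, and $C_c^\infty(D)$ is dense in $X$ by truncation and mollification.

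Write $A(\xi)=|\xi|^{p-2}\xi$ and, for an open set $U\subset\Omega$,
\[
I_U(z)=\int_U|\nabla z|^p,\qquad\cE_U(z)=I_U(z)+\int_U|z|^p\dd\mu .
\]
We drop $U$ when it is clear. A function $u\in W^{1,p}(U)$ with $\cE_U(u)<\infty$ is a \emph{solution in $U$} if it minimizes $\cE_U$ on $u+W^{1,p}_0(U)$. Equivalently,
\[
\int_UA(\nabla u)\cdot\nabla\psi+\int_U|u|^{p-2}u\,\psi\dd\mu=0\quad\text{for every $\psi\in W^{1,p}_0(U)\cap L^p(\mu)$.}
\]
Solutions with prescribed boundary values of finite energy exist, are unique and satisfy the comparison principle.

A nonnegative solution is $p$-subharmonic, as one sees by comparing it with $(u-t\psi)^+$ for $\psi\ge0$ and $t\downarrow0$. It therefore lies below its \emph{replacement} in $U$, by which we mean the $p$-harmonic function in $u+W^{1,p}_0(U)$. To check boundary values, we use repeatedly that $z\in W^{1,p}(U)$ belongs to $W^{1,p}_0(U)$ as soon as $|z|$ is dominated by an element of $W^{1,p}_0(U)$. If $0\le u\le H$ is a solution in $U_k$, the test function $u\eta_k^p$ gives
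\begin{equation}\label{eq:caccioppoli}
\cE_{U_{k+1}}(u)\le CE_k .
\end{equation}

We also need the Hardy inequality $\int_\Omega|z/d|^p\le CI_\Omega(z)$ on $W^{1,p}_0(\Omega)$, and two standard forms of uniform convexity. With $\theta=\min\{1,p/2\}$, they read
\begin{equation}\label{eq:monotone}
I(z-w)\le C\Big(\int(A(\nabla z)-A(\nabla w))\cdot\nabla(z-w)\Big)^\theta\big(I(z)+I(w)\big)^{1-\theta}
\end{equation}
and, when $w$ is $p$-harmonic and $z-w\in W^{1,p}_0(U)$,
\begin{equation}\label{eq:convex}
I(z-w)\le C\big(I(z)-I(w)\big)^\theta I(z)^{1-\theta}.
\end{equation}
The following quantitative form of Picone's inequality \cite{AH} is quadratic for every $p$.

\begin{lemma}\label{lem:picone}
Let $w\in W^{1,p}(U)$ be positive and $p$-harmonic. If $z-w\in W^{1,p}_0(U)$ and $0\le z\le w$, then
\[
\int_U\Big(1-\frac zw\Big)^2|\nabla w|^p\le C\big(I(z)-I(w)\big).
\]
\end{lemma}

\begin{proof}
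Let $q=z/w$, $b=(1+q^{p-1})/2$ and $\Theta(q)=\frac12(q^p-1)+\frac p2(q-1)$, so that $\Theta'(q)=pb$. The function $w\Theta(q)$ has gradient $(\Theta-q\Theta')\nabla w+\Theta'\nabla z$ and is dominated by $p(w-z)$. It thus belongs to $W^{1,p}_0(U)$. Use it as a test function for $w$, together with Young's inequality
\[
pb\,A(\nabla w)\cdot\nabla z\le|\nabla z|^p+(p-1)b^{p'}|\nabla w|^p,\qquad p'=\frac p{p-1}.
\]
Since $q\Theta'-\Theta=1+(p-1)(1+q^p)/2$, we obtain
\[
I(z)-I(w)\ge(p-1)\int_U\Big[\frac{1+q^p}2-\Big(\frac{1+q^{p-1}}2\Big)^{p'}\Big]|\nabla w|^p .
\]
The function $t\mapsto t^{p'}$ is strictly convex, with positive second derivative at $1$. Hence the bracket is at least $c(1-q)^2$ for $0\le q\le1$.
\end{proof}

The quantities that we compare in the next two sections are
\[
M_k(u)=\esssup_{U_k}\frac uH\qquad\text{and}\qquad\Gamma_k=\frac1{E_k}\sum_{Q\cap U_k\ne\emptyset}H(x_Q)^p\capa_V(Q).
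\]
Since $\capa_V(Q)\le C\ell_Q^{N-p}$, the Hardy inequality for $\eta_{k-2}H$ gives $\Gamma_k\le C$. For the same reason, $W_h(a,r)$ is finite for $r>0$.

\begin{lemma}\label{lem:series}
In both settings, $\sum_k\Gamma_k<\infty$ if and only if $W_h(a,0)<\infty$. In the inward setting, $W_h(a,r_{n+1})-W_h(a,r_n)\le C$ and
\[
cW_h(a,r_n)-C\le\sum_{k\le n}\Gamma_k\le CW_h(a,r_n)+C ;
\]
moreover, $\Gamma_k\to0$ if $W_h(a,r)-W_h(a,2r)\to0$.
\end{lemma}

\begin{proof}
Let $b_j=E_j^{-1}\sum H(x_Q)^p\capa_V(Q)$, where the sum is over the cubes with $x_Q\in U_j\setminus U_{j+1}$. By Lemma~\ref{lem:LN}(ii) and the Harnack inequality, $H/\sup_{S_j}H\approx h/h_a(r_j)$ on $S_j$ in both settings. In view of \eqref{eq:Ek}, $b_j$ is comparable to the contribution of the same cubes to $W_h(a,0)$. Since $E_{j+1}\le\vartheta E_j$,
\[
b_k\le\Gamma_k\le C\sum_{j\ge k-1}\vartheta^{j-k}b_j+C\vartheta^{|k|}.
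\]
The last term is needed only in the outward setting, for the cubes far from $a$. As $b_j\le C$, all the assertions follow by summation.
\end{proof}

\begin{lemma}\label{lem:cutoff}
There is $\varphi_k\in W^{1,p}_{\mathrm{loc}}(\Omega)$ with $0\le\varphi_k\le1$, vanishing outside $U_{k-1}$, such that
\[
\int_\Omega\big(H^p|\nabla\varphi_k|^p+\varphi_k^p|\nabla H|^p\big)+\int_{U_k\cap\{\varphi_k<1\}}H^p\dd\mu\le C\Gamma_kE_k .
\]
\end{lemma}

\begin{proof}
Let $0\le\varphi_Q\le1$ realize $\capa_V(Q)$, and put $\varphi_k=\min\{1,2\sup_Q\varphi_Q\}$, where $Q$ runs over the cubes that meet $U_k$. On $Q^*$ we have $H\approx H(x_Q)$ and $|\nabla H|\le CH(x_Q)/\ell_Q$. The first integral is then estimated by the Poincar\'e inequality in each $Q^*$. On $Q\cap\{\varphi_k<1\}$ we have $1-\varphi_Q>1/2$, so this set has $\mu$-measure at most $2^p\capa_V(Q)$.
\end{proof}

\section{Upper bound for the quotient}\label{sec:upper}

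In this section we show that the quotient loses at least a fixed multiple of the capacity at each scale.

\begin{proposition}\label{prop:upper}
If $u\ge0$ is a solution in $U_k$ with $M_k(u)<\infty$, then
\[
M_{k+1}(u)\le(1-c\,\Gamma_{k+4})\,M_k(u).
\]
\end{proposition}

We compare $u$ with a function that feels the potential only on $U_{k+3}$. Let $v$ minimize
\[
J(z)=I_{U_k}(z)+\int_{U_{k+3}}|z|^p\dd\mu\quad\text{on $H+W^{1,p}_0(U_k)$.}
\]
The competitor $H(1-\eta_{k+2})$ shows that $J(v)\le CE_k$. We have $0\le v\le H$. Moreover, $v$ is $p$-subharmonic in $U_k$ and $p$-harmonic in $U_k\setminus\overline{U_{k+3}}$. Put
\[
\delta=\sup_{S_{k+1}}\Big(1-\frac vH\Big)\qquad\text{and}\qquad R=J(v)-I(H).
\]

\begin{lemma}\label{lem:Rdelta}
We have $R\le C\delta E_k$.
\end{lemma}

\begin{proof}
We may assume that $\delta<1/2$. Take $\delta<t<1/2$ and let
\[
s=1-t,\qquad y=(1-2t\eta_k)H .
\]
On $S_{k+1}$ we have $y=(1-2t)H\le s^2H\le sv$. We can therefore define $z_1,z_2\in W^{1,p}(U_k)$ by
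\[
(z_1,z_2)=
\begin{cases}
(\max\{sv,y\},\min\{sv,y\})&\text{on $U_k\setminus\overline{U_{k+2}}$,}\\
(sv,y)&\text{on $U_{k+1}$.}
\end{cases}
\]
They satisfy $0\le H-z_1\le\eta_kH$ and $0\le sH-z_2\le(H-v)+\eta_kH$. So $z_1$ has the boundary values of $H$, and $z_2$ those of $sH$. By the minimality of $v$ and of $sH$,
\[
J(v)+s^pI(H)\le J(z_1)+I(z_2)=s^pJ(v)+I(y).
\]
This can be rewritten as $(1-s^p)R\le I(y)-I(H)$. Since $H$ is $p$-harmonic and $|\nabla(y-H)|\le Ct|\nabla H|$,
\[
I(y)-I(H)=\int_{U_k}\big(|\nabla y|^p-|\nabla H|^p-pA(\nabla H)\cdot\nabla(y-H)\big)\le Ct^2E_k .
\]
As $1-s^p\ge t$, we get $R\le CtE_k$. Now let $t\downarrow\delta$.
\end{proof}

\begin{lemma}\label{lem:Rgamma}
We have $\Gamma_{k+4}E_k\le CR$.
\end{lemma}

\begin{proof}
Let $G=\{v<H/2\}$. Lemma~\ref{lem:picone} gives $\int_G|\nabla H|^p\le CR$. The function
\[
|\nabla v|^p-|\nabla H|^p-pA(\nabla H)\cdot\nabla(v-H)
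\]
is nonnegative, is at least $\frac12|\nabla v|^p-C|\nabla H|^p$, and has integral $I(v)-I(H)\le R$. Hence $\int_G|\nabla v|^p\le CR$ as well. By the Hardy inequality, $g=(H-2v)^+\in W^{1,p}_0(U_k)$ satisfies
\[
\int_{U_k}\Big(|\nabla g|^p+\frac{g^p}{d^p}\Big)\le CR .
\]
If $Q$ meets $U_{k+4}$, then $Q^*\subset U_{k+3}$. Let $\chi_Q\in C_c^\infty(Q^*)$ be a standard cutoff function equal to $1$ on $Q$, and test $\capa_V(Q)$ with $\chi_Q\,g/H$. Since $0\le1-g/H\le2v/H$,
\[
H(x_Q)^p\capa_V(Q)\le C\int_{Q^*}\Big(|\nabla g|^p+\frac{g^p}{d^p}\Big)+C\int_Qv^p\dd\mu .
\]
The cubes $Q^*$ have bounded overlap, and $\int_{U_{k+3}}v^p\dd\mu\le R$. Summing over $Q$ and using \eqref{eq:Ek}, we get the conclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By homogeneity we may assume that $M_k(u)=1$. The function $(u-v)^+$ is dominated by $H-v$ and by $u$. It is thus a test function for both $u$ and $v$, and subtracting the two equations gives $u\le v$. By Lemma~\ref{lem:difference}, $v\le(1-\delta/C_0)H$ on $S_{k+1}$. The same bound holds on $U_{k+1}$ because $v$ is $p$-subharmonic. Finally, $\delta\ge c\,\Gamma_{k+4}$ by Lemmas~\ref{lem:Rdelta} and~\ref{lem:Rgamma}.
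\end{proof}

\section{Lower bound for the quotient}\label{sec:lower}

The reverse estimate holds, after summation over the scales, for solutions that start close to $H$.

\begin{proposition}\label{prop:lower}
There are $\kappa_0,\beta>0$ with the following property. Let $i\le n$ and assume that $\Gamma_k\le\kappa_0$ for $i\le k\le n$. Let $g\in W^{1,p}(U_i)$ satisfy $0\le g\le H$ and
\[
I_{U_i}(H-g)+\int_{U_i}g^p\dd\mu\le\kappa E_i
\]
for some $\kappa\le\kappa_0$. Then the solution $v$ in $U_i$ with boundary values $g$ satisfies $0\le v\le H$ and
\[
M_n(v)\ge\exp\Big(-C\kappa^\beta-C\sum_{k=i}^n\Gamma_k\Big).
\]
\end{proposition}

We first estimate the energy that a solution has in excess of its replacement.

\begin{lemma}\label{lem:excess}
Let $0\le u\le H$ be a solution in $U_k$ and let $w$ be its replacement in $U_{k+1}$. Then
\[
\cE_{U_{k+1}}(u)-I_{U_{k+1}}(w)\le C\Gamma_kE_k .
\]
\end{lemma}

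\begin{proof}
Write $\eta=\eta_k$ and $\varphi=\varphi_k$. Since $u$ is $p$-subharmonic, the functional $T(\psi)=-\int A(\nabla u)\cdot\nabla\psi$ is nondecreasing on $W^{1,p}_0(U_k)$. We have $0\le w-u\le H\eta^p$, so by convexity
\[
I_{U_{k+1}}(u)-I_{U_{k+1}}(w)\le pT(w-u)\le pT(H\eta^p).
\]
Also $\int_{U_{k+1}}u^p\dd\mu\le T(u\eta^p)\le T(H\eta^p)$. It remains to estimate
\[
T(H\eta^p)=T\big(H\eta^p(1-\varphi^p)\big)+T(H\psi^p),\quad\text{where $\psi=\eta\varphi$.}
\]
By Lemma~\ref{lem:cutoff}, $H\eta^p(1-\varphi^p)$ belongs to $L^p(\mu)$. The equation then gives
\[
T\big(H\eta^p(1-\varphi^p)\big)=\int u^{p-1}H\eta^p(1-\varphi^p)\dd\mu\le\int_{U_k\cap\{\varphi<1\}}H^p\dd\mu\le C\Gamma_kE_k .
\]
From $T(u\psi^p)\ge0$ we get $\|\psi\nabla u\|_{L^p}\le p\|H\nabla\psi\|_{L^p}$. By H\"older's inequality,
\[
T(H\psi^p)\le\|\psi\nabla u\|_{L^p}^{p-1}\big(\|\psi\nabla H\|_{L^p}+p\|H\nabla\psi\|_{L^p}\big).
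\]
Since $H|\nabla\psi|\le H|\nabla\varphi|+C\varphi|\nabla H|$, Lemma~\ref{lem:cutoff} bounds this term by $C\Gamma_kE_k$ too.
\end{proof}

The excess controls the distance to the replacement linearly, in a weak-type sense.

\begin{lemma}\label{lem:weak}
Let $u\ge0$ be a solution in $U$ whose replacement $w$ is positive. For $0\le t\le1$,
\[
t\int_{\{u\le(1-t)w\}}|\nabla w|^p\le C\big(\cE(u)-I(w)\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat $0<t<1$. Let $s=1-t$, $z=\max\{u,sw\}$ and $y=\min\{u/s,w\}$. Both $z$ and $y$ lie between $u$ and $w$, so they have the boundary values of $u$. Moreover,
\[
I(z)+s^pI(y)=I(u)+s^pI(w).
\]
By the minimality of $u$, and since $sy\le u$,
\[
s^p\cE(u)\le s^p\cE(y)\le s^pI(y)+\int_Uu^p\dd\mu .
\]
Combining the two relations, we find
\[
I(z)-I(w)\le(1-s^p)\big(\cE(u)-I(w)\big)\le pt\big(\cE(u)-I(w)\big).
\]
By Lemma~\ref{lem:picone}, the left-hand side is at least $ct^2\int_{\{u\le sw\}}|\nabla w|^p$.
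\end{proof}

These lemmas yield a recursive inequality for the relative losses
\[
\tau_j=1-\frac{M_{j+1}(u)}{M_j(u)} .
\]

\begin{lemma}\label{lem:recursion}
There are $0<\varepsilon_0<1/2$ and an integer $m\ge1$ such that, if $u\ge0$ is a solution in $U_k$ with $0<M_k(u)<\infty$ and $\tau_k,\tau_{k+1}\le\varepsilon_0$, then
\[
M_{j+1}(u)\ge\Big(1-\frac{\tau_{k+1}}2-C\Gamma_k\Big)M_j(u)\quad\text{for $j=k+1+m$.}
\]
\end{lemma}

\begin{proof}
Take $\varepsilon_0=1/(2C_0+2)$, and $m$ such that $C_0(1-1/C_0)^{m-1}\le1/4$. Normalize $M_k=1$ and let $w$ be the replacement of $u$ in $U_{k+1}$. Then $u\le w\le M_{k+1}H$. By \eqref{eq:harnack},
\[
M_{k+1}-\inf_{U_{k+2}}\frac wH\le C_0(M_{k+1}-M_{k+2})\le C_0\tau_{k+1}.
\]
Since $M_{k+1}\ge1-\varepsilon_0$, it follows that $w\ge H/2$ on $U_{k+2}$. Let $\overline m$ and $\underline m$ be the supremum and infimum of $w/H$ on $U_j$. Iterating \eqref{eq:osc}, we get $\overline m-\underline m\le\tau_{k+1}/4$. Hence $\underline m/\overline m\ge1-\tau_{k+1}/2$.

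Define $t$ by $1-t=\esssup_{U_{j+1}}u/w$. By \eqref{eq:poincare} and Lemmas~\ref{lem:excess} and~\ref{lem:weak},
\[
c\,tE_k\le t\int_{U_{j+1}}|\nabla w|^p\le C\Gamma_kE_k .
\]
Thus $t\le C\Gamma_k$. We conclude by noting that $M_{j+1}\ge(1-t)\underline m$ and $M_j\le\overline m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The bounds $0\le v\le H$ follow by comparison. By minimality, $I(v)\le\cE(g)\le(1+C\kappa^{1/p})E_i$. The function $z=v+H-g$ has the boundary values of $H$, and $I(z)\le(1+C\kappa^{1/p})E_i$. From \eqref{eq:convex} we get $I(z-H)\le C\kappa^{\theta/p}E_i$, and therefore
\[
I_{U_i}(H-v)\le C\kappa^{\theta/p}E_i .
\]
Apply \eqref{eq:poincare} to $H-v$ in $U_{i+m+1}$. With $\beta=\theta/p^2$, this gives $M_{i+m+1}(v)\ge1-\varepsilon$, where $\varepsilon=C\kappa^\beta$. So $M_i(v)\ge1-\varepsilon$, and the relative losses of $v$ satisfy $\tau_j\le\varepsilon$ for $i\le j\le i+m$.

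If $\kappa_0$ is small enough, Lemma~\ref{lem:recursion} shows by induction that $\tau_j\le\varepsilon_0$ for $i\le j\le n$, and that
\[
\tau_j\le\tfrac12\tau_{j-m}+C\Gamma_{j-m-1}\quad\text{for $i+m<j\le n$.}
\]
Summing and absorbing the first term, we get $\sum_{j=i}^n\tau_j\le2(m+1)\varepsilon+C\sum_{k=i}^n\Gamma_k$. Since $1-\tau\ge e^{-2\tau}$ on $[0,1/2]$, the estimate follows.
\end{proof}

We finally pass from the supremum of the quotient to its values on most of a shell.

\begin{lemma}\label{lem:mean}
If $0\le u\le H$ is a solution in $U_k$, then
\begin{equation}\label{eq:mean}
\frac1{E_k}\int_{U_{k+2}}\Big(1-\frac uH\Big)^p|\nabla H|^p\le C\big(1-M_{k+2}(u)\big)^p+C\Gamma_k^\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be the replacement of $u$ in $U_{k+1}$. By \eqref{eq:harnack}, $1-w/H\le C_0(1-M_{k+2}(u))$ on $U_{k+2}$. By \eqref{eq:gradient} and the Hardy inequality,
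\[
\int_{U_{k+1}}\Big(\frac{w-u}H\Big)^p|\nabla H|^p\le CI_{U_{k+1}}(w-u).
\]
The right-hand side is at most $C\Gamma_k^\theta E_k$ by \eqref{eq:caccioppoli}, \eqref{eq:convex} and Lemma~\ref{lem:excess}.
\end{proof}

\begin{remark}\label{rem:measure}
On $S_{k+2}\cap\{d\ge\varepsilon r_k\}$ we have $|\nabla H|^p\ge c_\varepsilon E_k/r_k^N$, and the rest of $S_{k+2}$ has measure at most $C\varepsilon r_k^N$. Suppose that the left-hand side of \eqref{eq:mean} tends to $0$ as $|k|\to\infty$, for functions $u_k$. Then, for every $t>0$, the set $\{u_k<(1-t)H\}$ occupies a vanishing proportion of $S_{k+2}$.
\end{remark}

\section{Proofs of Theorem~\ref{thm:hopf} and of Theorem~\ref{thm:lipschitz}(i)--(ii)}\label{sec:hopf}

We work in the inward setting. In the absence of a Harnack inequality, a supersolution need not dominate a multiple of a given solution. We construct instead a minorant adapted to it.

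\begin{proposition}\label{prop:minorant}
Assume that $\Gamma_k\to0$ and let $\bar u\not\equiv0$ be a supersolution. There exist an index $i$, a number $t>0$ and a solution $v$ in $U_i$ such that $0\le v\le\min\{t\bar u,h\}$ and
\[
M_n(v)\ge c\exp\Big(-C\sum_{k=i}^n\Gamma_k\Big)\quad\text{for every $n\ge i$.}
\]
\end{proposition}

\begin{proof}
We claim that, for every nonnegative $\psi\in X$ and every $t>0$,
\begin{equation}\label{eq:super}
\min\{t\bar u,\psi\}\in X\qquad\text{and}\qquad\cE_\Omega(\min\{t\bar u,\psi\})\le\cE_\Omega(\psi).
\end{equation}
If $\psi$ is bounded and has compact support in $D$, test the inequality for $t\bar u$ with $(\psi-t\bar u)^+$ and use convexity on $\{t\bar u<\psi\}$. The general case follows by density and lower semicontinuity.

Letting $t\to\infty$ in \eqref{eq:super}, with $\psi\in C_c^\infty(D)$, we see that the characteristic function of $\{\bar u>0\}$ belongs to $W^{1,p}_{\mathrm{loc}}(D)$. As $D$ is connected, $\bar u>0$ almost everywhere in $D$. For any nonnegative $\psi\in X$, the functions $\min\{t\bar u,\psi\}$ therefore converge to $\psi$ almost everywhere. By \eqref{eq:super} and uniform convexity, they converge strongly in $X$.

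Take $\psi=h\eta_{i-1}(1-\varphi_{i-1})$. By Lemma~\ref{lem:cutoff}, $\psi\in X$ and
\[
I_{U_i}(h-\psi)+\int_{U_i}\psi^p\dd\mu\le C\Gamma_{i-1}E_i .
\]
Choosing first $i$ and then $t$ large, we can apply Proposition~\ref{prop:lower} to $g=\min\{t\bar u,\psi\}$, for every $n\ge i$. Extend the resulting solution $v$ by $g$ outside $U_i$, so that $v\in X$. Since $0\le v-\min\{t\bar u,v\}\le|v-g|$, the function $\min\{t\bar u,v\}$ competes with $v$ in $U_i$. By \eqref{eq:super} its energy is no larger. Uniqueness of the minimizer gives $v\le t\bar u$.
\end{proof}

In Theorem~\ref{thm:hopf} the datum need not vanish near $a$. The next lemma shows that it only produces summable errors.

\begin{lemma}\label{lem:source}
Let $u$ be as in Theorem~\ref{thm:hopf} or Theorem~\ref{thm:lipschitz}, and let $v_k$ be the solution in $U_k$ with boundary values $u$. For large $k$ we have $0\le v_k\le u$, $M_k(u)<\infty$ and
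\[
M_{j+1}(u)\le M_j(v_k)+Cr_k^\sigma\quad\text{for $j\in\{k+1,k+2\}$,}
\]
where $\sigma>0$ and $C$ may depend on $f$.
\end{lemma}

\begin{proof}
Under the assumptions of Theorem~\ref{thm:lipschitz}, $v_k=u$ for large $k$, and only the finiteness of $M_k(u)$ is in question. It follows from Lemma~\ref{lem:LN}(ii), applied to $h$ and a replacement of $u$.

Assume now that $\Omega$ is smooth, and write $r=r_k$. Comparing $u$ with $(u-t\psi)^+$ as before, we see that $-\Delta_pu\le f$ in $\Omega$. Thus $u$ is bounded by a multiple of the $p$-torsion function of $\Omega$, and $u\le Cd\le Ch$. The test function $u\eta_{k-1}^p$ gives $\cE_{U_k}(v_k)\le\cE_{U_k}(u)\le Cr^N$. By comparison, $g=u-v_k$ satisfies $0\le g\le u$. Testing both equations with $g$, we get
\[
\int_{U_k}(A(\nabla u)-A(\nabla v_k))\cdot\nabla g\le\int_{U_k}fg\le Cr^{N+1}.
\]
By \eqref{eq:monotone}, $I(g)\le Cr^{N+\theta}$.

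Let $\lambda=M_j(v_k)\le C$, and let $z$ solve $-\Delta_pz=f$ in $U_j$ with boundary values $\lambda h+g$. Since $u\le\lambda h+g$ in $U_j$, comparison gives $u\le z\le Cd$. By minimality, $I(z)\le Cr^N$. The test function $z-\lambda h-g$ yields
\[
\int_{U_j}(A(\nabla z)-A(\lambda\nabla h))\cdot\nabla(z-\lambda h)\le Cr^{N+1}+Cr^{N/p'}I(g)^{1/p}\le Cr^{N+\theta/p}.
\]
Hence $I(z-\lambda h)\le Cr^{N+\theta^2/p}$. On the other hand, the rescaled boundary estimates of \cite{Lieberman} bound a $C^{0,\alpha}$ seminorm of $\nabla(z-\lambda h)$ on $U_{j+1}$ by $Cr^{-\alpha}$. By interpolation, $|\nabla(z-\lambda h)|\le Cr^\sigma$ on $U_{j+1}$ for some $\sigma>0$. Integrating along vertical segments from $\partial\Omega$, we obtain $u\le z\le(\lambda+Cr^\sigma)h$ on $U_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf} and of Theorem~\ref{thm:lipschitz}(i)]
When $\Omega$ is smooth, $h/d$ has a finite positive limit at $a$. So in both cases we have to study $u/h$. Let $\lambda$ be the limit of the nonincreasing sequence $M_k(u)$.

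Assume that $W_h(a,0)=\infty$. By Lemma~\ref{lem:source} and Proposition~\ref{prop:upper},
\[
M_{k+2}(u)\le(1-c\,\Gamma_{k+4})M_k(u)+Cr_k^\sigma .
\]
Hence $c\lambda\Gamma_{k+4}\le M_k(u)-M_{k+2}(u)+Cr_k^\sigma$. The right-hand side is summable, whereas $\sum\Gamma_k=\infty$ by Lemma~\ref{lem:series}. Thus $\lambda=0$, and $u/h$ has approximate limit $0$.

Assume that $W_h(a,0)<\infty$, so that $\sum\Gamma_k<\infty$. Since $u$ is a nontrivial supersolution, Proposition~\ref{prop:minorant} gives $\lambda>0$. By Lemma~\ref{lem:source}, $M_{k+2}(v_k)/M_k(u)\to1$. Apply Lemma~\ref{lem:mean} and Remark~\ref{rem:measure} to $v_k/M_k(u)$. As $v_k\le u\le M_k(u)h$ on $U_k$, we conclude that $\aplim_{x\to a}u/h=\lambda$.

Finally, let $\bar u\not\equiv0$ be any supersolution. The same argument shows that the function $v\le t\bar u$ from Proposition~\ref{prop:minorant} satisfies $\aplim_{x\to a}v/h>0$. This gives the last assertion.
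\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}(ii)]
For some $i$, the function $u$ is a solution in $U_i$ with $M_i(u)<\infty$. Iterating Proposition~\ref{prop:upper}, we get
\[
M_n(u)\le M_i(u)\exp\Big(-c\sum_{k=i+4}^{n+3}\Gamma_k\Big).
\]
If $\Gamma_k\to0$, Proposition~\ref{prop:minorant} with $\bar u=u$ gives the corresponding lower bound. Lemma~\ref{lem:series} converts both into the stated estimates.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:potential} and~\ref{cor:graph}]
Let $D=\Omega$. The choice $\varphi=0$ gives $\capa_V(Q)\le\int_QV$, so \eqref{eq:integral} implies $W(a)<\infty$. The integral of $|x-a|^{-N}$ over $a\in\partial\Omega$ is at most $C/d(x)$, and the almost everywhere statement follows from Fubini's theorem. If $V\le C/d^p$, then for every $\varphi\in W^{1,p}_0(Q^*)$,
\[
\int_QV\le2^p\int_QV|1-\varphi|^p+C\ell_Q^{-p}\int_Q|\varphi|^p .
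\]
The Poincar\'e inequality then gives $\int_QV\le C\capa_V(Q)$, so $W(a)<\infty$ implies \eqref{eq:integral}.

In Corollary~\ref{cor:graph}, choose a smooth $\Omega\supset D$ that coincides with $\{x_N>0\}$ near $0$. For cubes near $0$,
\[
c\,|Q\setminus D|\le\ell_Q^p\capa_V(Q)\le C\,|Q^*\setminus D| .
\]
The first bound is the Poincar\'e inequality. For the second, note that if $Q\setminus D\ne\emptyset$, then $Q^*\setminus D$ contains a truncated cone of volume $c\ell_Q^N$. Hence $W(0)<\infty$ if and only if $|x|^{-N}$ is summable on $\{0<x_N\le\gamma(x')\}$ near $0$. On this set $|x|\approx|x'|$, which gives the stated condition.

It remains to see that the derivative is classical, both when $D=\Omega$ and $V\le C/d^p$ and in Corollary~\ref{cor:graph}. In a fixed ball around the inward unit normal, the functions $u(a+t\,\cdot)/t$ and their $p$-Laplacians are uniformly bounded. These functions are therefore locally equicontinuous, and their convergence in measure as $t\downarrow0$ is locally uniform.
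\end{proof}

\section{Proofs of Theorem~\ref{thm:dirac} and of Theorem~\ref{thm:lipschitz}(iii)}\label{sec:dirac}

We work in the outward setting, which covers both statements. By Lemma~\ref{lem:series}, condition (i) means that $\sum\Gamma_k<\infty$. The implication (iii)\,$\Rightarrow$\,(ii) is clear.

\smallskip
(ii)\,$\Rightarrow$\,(i). A singular solution $v\le K$ is a solution in every $U_k$, with $M_k(v)\le1$. By Proposition~\ref{prop:upper},
\[
M_n(v)\le\exp\Big(-c\sum_{k=i+4}^{n+3}\Gamma_k\Big)\quad\text{for $i<n$.}
\]
If the series diverged, letting $i\to-\infty$ would give $v=0$ on every $U_n$, hence on $\Omega$.

\smallskip
(i)\,$\Rightarrow$\,(iii). Let $v_i$ be the solution in $U_i$ with boundary values $K(1-\varphi_i)$. Put $s_k=\sum_{j\le k+2}\Gamma_j$, which tends to $0$ as $k\to-\infty$. By Lemma~\ref{lem:cutoff}, Proposition~\ref{prop:lower} applies with $\kappa=C\Gamma_i$ and $n=k+2$, provided $i\le k$ and $s_k$ is small. It gives $0\le v_i\le K$ and
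\[
M_{k+2}(v_i)\ge\exp(-Cs_k^\beta-Cs_k).
\]
By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:final}
\frac1{E_k}\int_{U_{k+2}}\Big(1-\frac{v_i}K\Big)^p|\nabla K|^p\le\varepsilon_k\quad\text{for all $i\le k$,}
\end{equation}
where $\varepsilon_k$ is independent of $i$ and tends to $0$ as $k\to-\infty$.

We now let $i\to-\infty$. By \eqref{eq:caccioppoli}, $\cE_{U_k}(v_i)$ stays bounded for each fixed $k$. Along a subsequence, $v_i$ converges almost everywhere and in every $L^p(U_k)$ to a function $v$ with $0\le v\le K$. Test the equations of $v_i$ and $v_j$ with $\eta_k(v_i-v_j)$ and subtract. The term involving $\mu$ is nonnegative, so
\[
\int_{U_{k+1}}(A(\nabla v_i)-A(\nabla v_j))\cdot\nabla(v_i-v_j)\le C_k\|v_i-v_j\|_{L^p(U_k)} .
\]
By \eqref{eq:monotone}, the subsequence converges in $W^{1,p}(U_{k+1})$ for every $k$. Together with Fatou's lemma, this shows that $\chi v\in X$ whenever $\chi$ is smooth and vanishes near $a$. Since $VK^{p-1}\in L^1_{\mathrm{loc}}(D)$, we may pass to the limit in the equation by dominated convergence. Thus $v$ is a singular solution at $a$. It inherits \eqref{eq:final}, and Remark~\ref{rem:measure} gives $\aplim_{x\to a}v/K=1$. \qed

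\end{document}
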